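\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\NN}{\overline N}

\begin{document}

\title{Disjoint cycles in $(2k-t)$-connected multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac asked in 1963 for a description of the $(2k-1)$-connected multigraphs without $k$ disjoint cycles. Kierstead, Kostochka and Yeager gave one, and it was later extended to multigraphs in which nonadjacent vertices have degree sum at least $4k-3$. We treat degree sum at least $4k-2t$ for every $t$ with $1\le t\le k-2$; this covers all $(2k-t)$-connected multigraphs. We prove that such a loopless $n$-vertex multigraph has $k$ disjoint cycles unless it has too few vertices, or has an independent set of size $n-2k-O(t)$ meeting only $O(t)$ disjoint multiple edges. The range of $t$ and the linear error are best possible. We deduce an exact characterization that can be checked in polynomial time for each fixed $t$, and a randomized algorithm with running time $2^{O(t)}n^{O(1)}$. The linear exponent is optimal under the randomized Exponential Time Hypothesis.
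\end{abstract}

\maketitle
\noindent{\small Mathematics Subject Classification: 05C35, 05C38, 05C70, 05C85.}

\noindent{\small Keywords: Disjoint cycles, multigraphs, Ore-degree, stability, parameterized algorithms.}

\section{Introduction}

A loop counts as a cycle of length one, a pair of parallel edges counts as a cycle of length two, and \emph{disjoint} means vertex-disjoint. We write $|G|$ and $\alpha(G)$ for the order and independence number of a multigraph $G$, and $G\vee H$ for the join of $G$ and $H$. The \emph{simple degree} $s(v)$ is the number of neighbors of $v$ other than $v$ itself.

Our starting point is the theorem of Corr\'adi and Hajnal.

\begin{theorem}[\cite{CH}]
A simple graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles.
\end{theorem}

Enomoto~\cite{En} and Wang~\cite{Wa} showed that it suffices for nonadjacent vertices to have degree sum at least $4k-1$. Below this threshold there are exceptions. Dirac~\cite{Di} determined the $3$-connected multigraphs without two disjoint cycles, and raised the case $t=1$ of the following problem.

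\begin{question}\label{q}
Given $t\ge1$, how can the $(2k-t)$-connected multigraphs without $k$ disjoint cycles be described?
\end{question}

Kierstead, Kostochka and Yeager settled the case $t=1$, first for simple graphs~\cite{KKY1} and then for multigraphs~\cite{KKY2}. Their list has six families, and their proof assumes only that $s(v)\ge2k-1$ for all $v$. The strongest extension we know is due to Kierstead, Kostochka, Molla and Yager.

\begin{theorem}[\cite{KKMY}]\label{kkmy}
Among multigraphs with $s(x)+s(y)\ge4k-3$ for all distinct nonadjacent $x,y$, those without $k$ disjoint cycles have a description that can be checked in polynomial time.
\end{theorem}

For larger $t$, Gan, Han and Hu treated simple graphs of the least possible order, as part of a result on clique factors.

\begin{theorem}[\cite{GHH}]\label{ghh}
One can decide in time $2^{O(t)}k^{O(1)}$ whether a simple graph with $3k$ vertices and minimum degree at least $2k-t$ has $k$ disjoint triangles.
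\end{theorem}

We study the class $\D_{k,t}$ of multigraphs with $s(x)+s(y)\ge4k-2t$ for all distinct nonadjacent $x,y$. It contains every $(2k-t)$-connected multigraph, and $\D_{k,2}$ already contains the class in Theorem~\ref{kkmy}. Our main result, Theorem~\ref{main}, characterizes the members of $\D_{k,t}$ without $k$ disjoint cycles, for all orders and all $1\le t\le k-2$. Thus it answers Question~\ref{q} for every connectivity from $k+2$ to $2k-1$. It rests on a stability theorem, Theorem~\ref{barrier}, that fails for connectivity $k+1$. Theorem~\ref{alg} extends the polynomial test of Theorem~\ref{kkmy} to every fixed $t$. Using randomization, it also attains the running time of Theorem~\ref{ghh} for multigraphs of any order under the weaker degree sum condition.

Several ideas are borrowed. Extremal choices of cycles are used as in~\cite{En,Wa,KKY1}. Deleting a matching of multiple edges, and changing it to destroy large independent sets, comes from~\cite{KKY2}. Lemma~\ref{simple} uses the absorbing method~\cite{RRS}; see~\cite{GHH,CLSW} for its use in closely related problems. The reduction to a few exceptional cycles, found by color-coding relative to several large sparse sets, is parallel to the approach of~\cite{GHH}.

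Section~2 states the results and discusses their sharpness. Sections~3 and~4 prove the two directions of Theorem~\ref{main}, and Section~5 gives the algorithms.

\section{Preliminaries and statement of the main result}

\subsection{Notation}
Let $G\in\D_{k,t}$ be loopless, with vertex set $V$ and $n=|V|$. Put
\[\beta=n-2k.\]
The underlying simple graph is $\widetilde G$. Following~\cite{KKY2}, a \emph{strong edge} is a pair of vertices joined by at least two edges, $F$ is the graph of strong edges, and $\alpha'$ is its matching number. A \emph{strong matching} is a matching in $F$. In a simple graph, $\|A,B\|$ is the number of edges between $A$ and $B$, and a cycle is \emph{short} if its length is $3$ or $4$. We identify a cycle with its vertex set when convenient. Constants in $O(\cdot)$ are absolute, and $c_0,c_1,\dots$ are positive integers.

A vertex $v$ is \emph{high} if $s(v)\ge2k-t$, and \emph{low} otherwise. The set $L$ of low vertices is a clique. Let $\NN(v)=V-N(v)$, so that $v\in\NN(v)$. For high $v$ and distinct nonadjacent $x,y$ we have
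\begin{equation}\label{non}
|\NN(v)|\le\beta+t,\qquad |\NN(x)|+|\NN(y)|\le2\beta+2t.
\end{equation}

A \emph{$\lambda$-barrier} is an independent set $I$ of high vertices such that $|I|\ge\beta-\lambda$ and at most $\lambda$ disjoint strong edges meet $I$. It may be empty if $\beta\le\lambda$. Let $X(I)$ be the set of vertices outside $I$ with at least $3|I|/4$ neighbors in $I$. If $\lambda\ge t$, then \eqref{non} and double counting give
\begin{equation}\label{miss}
|\NN(v)-I|\le2\lambda\ \text{ for all }v\in I,\qquad |V-I-X(I)|\le8\lambda.
\end{equation}

The \emph{cost} of a pair of vertices is $0$ if it is a strong edge, $1$ if it is joined by exactly one edge, and $2$ otherwise. That many common neighbors complete the pair to a cycle. A \emph{$\lambda$-scheme} for $I$ consists of
\begin{itemize}
\item $j\le k$ disjoint cycles, covering a set $S$ with $|S|\le50\lambda$, and
\item $k-j$ disjoint pairs in $X(I)-S$, of total cost at most $|I-S|$.
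\end{itemize}

\subsection{Preliminaries and main result}
Besides standard matching theory we use two results. A \emph{feedback set} is a set of vertices meeting every cycle.

\begin{theorem}[\cite{EP}]\label{ep}
For $i\ge2$, a graph without $i$ disjoint cycles has a feedback set of size $O(i\log i)$.
\end{theorem}

\begin{theorem}[\cite{MVV}]\label{mvv}
Given a multigraph with edge weights in $\{0,\dots,w\}$, a randomized algorithm decides whether it has a perfect matching of prescribed weight, in time polynomial in $w$ and the size of the multigraph. The algorithm gives no false positive answers.
\end{theorem}

(The weighted form follows from the red--blue form in~\cite{MVV} by subdividing edges.) We also note that, in a graph without $4$-cycles, inclusion--exclusion gives:
\begin{equation}\label{c4}
\text{if $q\le d$ vertices each have at least $d$ neighbors in $P$, then $|P|\ge qd/2$.}
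\end{equation}

Our results are the following.

\begin{theorem}\label{barrier}
There is a constant $c_0$ such that, whenever $1\le t\le k-2$, every loopless $n$-vertex $G\in\D_{k,t}$ with $n+\alpha'\ge3k$ has $k$ disjoint cycles or a $c_0t$-barrier.
\end{theorem}

\begin{theorem}\label{main}
Let $1\le t\le k-2$, and let $G\in\D_{k,t}$ be a loopless $n$-vertex multigraph. Then $G$ has no $k$ disjoint cycles if and only if
\begin{enumerate}[label=(\alph*)]
\item $n+\alpha'<3k$; or
\item for some integer $\lambda$ with $t\le\lambda\le250c_0t$, $G$ has a $\lambda$-barrier with no $\lambda$-scheme.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{alg}
Let $1\le t\le k-2$. Whether a loopless $n$-vertex $G\in\D_{k,t}$ has $k$ disjoint cycles can be decided deterministically in time $n^{O(t)}$. It can also be decided in time $2^{O(t)}n^{O(1)}$ by a randomized algorithm with no false positive answers.
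\end{theorem}

Loops cause no difficulty. Each vertex with a loop can be taken as one of the cycles, and deleting $\ell$ such vertices replaces $(k,t)$ by $(k-\ell,\max\{1,t-\ell\})$. When $k\le t+1$, the deterministic algorithm of~\cite{LMSZ} decides the problem in time $2^{O(k\log^2k)}n^{O(1)}$. So for each fixed $t$ the problem is polynomial on $\D_{k,t}$, uniformly over all $k$.

\subsection{Sharpness}
For $k\ge2$, the graph $K_{k-1}\vee C_\ell$ is $(k+1)$-connected, so it is in $\D_{k,k-1}$. It has no $k$ disjoint cycles, since its only cycle avoiding $K_{k-1}$ is $C_\ell$. Its independence number is $\lfloor\ell/2\rfloor$. For large $\ell$, this shows that Theorems~\ref{barrier} and~\ref{main} fail when $t=k-1$.

Next let $H$ be a simple graph with $|H|\le3q$, let $p\ge q+2$, and put
\[G=K_{2p}\vee(\overline K_{2p}\cup H),\qquad k=p+q,\qquad t=2q.\]
Then $G$ is $(2k-t)$-connected. Give weights $1/2$, $0$ and $1/3$ to the vertices of the three parts. The total weight is at most $k$, and each cycle has weight at least $1$. A cycle of weight $1$ that meets $H$ is a triangle of $H$. It follows that $G$ has $k$ disjoint cycles if and only if $H$ has $q$ disjoint triangles.

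For $H=K_{3q-1}$ we get $\alpha(G)=\beta-t/2+2$, so the linear term in Theorem~\ref{barrier} is needed. For $|H|=3q$ we get the problem of partitioning $H$ into triangles. This problem is NP-complete, and has no $2^{o(q)}$ algorithm under the Exponential Time Hypothesis~\cite{RKB}. So our problem is NP-complete for $t\le k^\varepsilon$, for any fixed $\varepsilon>0$. Under the randomized form of the hypothesis, $2^{O(t)}$ in Theorem~\ref{alg} cannot be replaced by $2^{o(t)}$.

For $t=1$, condition (b) is less explicit than the list in~\cite{KKY2}; the last example shows that any answer for general $t$ must encode a triangle factor problem on $\Omega(t)$ vertices. Our constant $c_0$ is very large, and we do not determine its best value. Unlike the algorithm of~\cite{GHH}, our fast algorithm is randomized and only decides the problem.

\section{Proof of sufficiency in Theorem~\ref{main}}

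Let $\C$ be a family of $k$ disjoint cycles in $G$. At most $\alpha'$ of them are strong edges, so $n\ge3k-\alpha'$ and (a) fails.

Let $I$ be a $\lambda$-barrier with $\lambda\ge t$, and put $x(C)=|C-I|$ for $C\in\C$. As $I$ is independent, $|C|\le2x(C)$. A cycle with $x(C)=1$ is a strong edge meeting $I$, so there are at most $\lambda$ such cycles. Since $\sum_Cx(C)\le n-|I|\le2k+\lambda$, the sum of $x(C)-2$ over the cycles with $x(C)\ge3$ is at most $2\lambda$. These cycles therefore cover at most $12\lambda$ vertices, and so
\begin{equation}\label{few}
\text{the cycles of $\C$ with $x(C)\ne2$ cover at most $14\lambda$ vertices.}
\end{equation}
By \eqref{miss}, the cycles with $x(C)=2$ that meet $V-I-X(I)$ cover at most $32\lambda$ further vertices. For every remaining cycle, $C-I$ is a pair in $X(I)$ of cost at most $|C\cap I|$. This gives a $\lambda$-scheme, so (b) fails. \qed

\section{Proof of necessity in Theorem~\ref{main}}

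The main task is to prove Theorem~\ref{barrier}. We first treat simple graphs with $k$ much larger than $t$, then the range where $k$ and $t$ are comparable, and finally multigraphs.

\subsection{Simple graphs with a few spare vertices}

\begin{lemma}\label{spare}
There is a constant $c_1$ such that every simple $G\in\D_{k,t}$ with $k\ge c_1t$, $n\ge3k+27$ and no $k$ disjoint cycles has $\alpha(G)\ge\beta-c_1t$.
\end{lemma}

\begin{proof}
A family of disjoint short cycles is \emph{optimal} if it has as many cycles as possible and, subject to this, as many triangles as possible. Fix an optimal family $\C$, and put $j=|\C|<k$ and $R=G-V(\C)$. Then $R$ has no short cycle. Each $4$-cycle in $\C$ is chordless, and no vertex of $R$ is adjacent to two consecutive vertices of it.

\smallskip
{\bf Case 1:} $|R|\ge30$.
In a graph without short cycles, a vertex outside a shortest cycle has at most one neighbor on it. By deleting shortest cycles one at a time, we see that such a graph has $i$ disjoint cycles if its minimum degree exceeds $i$. Hence
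\begin{equation}\label{deg}
\text{every nonempty subgraph of $R$ has a vertex of degree at most $k-j$.}
\end{equation}
At most two vertices of $R$ are low. So $R$ contains a set $S$ of $28$ high vertices, each with at most $k-j+29$ neighbors in $R$.

Call a vertex \emph{popular} if it has at least $13$ neighbors in $S$. Among any three popular vertices, two have at least four common neighbors in $S$, since $3\cdot13-28>3\cdot3$. A pair $(v,C)\in S\times\C$ is \emph{profitable} if $C+v$ spans a cycle avoiding some popular vertex of $C$.

Suppose three profitable pairs have distinct vertices and distinct cycles. For two of them, the avoided popular vertices form a $4$-cycle with two unused vertices of $S$. This replaces two cycles of $\C$ by three short cycles, a contradiction. By K\"onig's theorem, there are a set $S'\subseteq S$ with $|S'|=26$ and at most two \emph{exceptional} cycles such that $(v,C)$ is not profitable for any $v\in S'$ and any nonexceptional $C$.

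Let $C$ be nonexceptional with $\|S',C\|\ge52$. We claim that equality holds, and that two vertices of $C$ are adjacent to all of $S'$.

If $C=abc$, then one vertex, say $c$, is popular, so no $v\in S'$ is adjacent to both $a$ and $b$. Thus equality holds, $c$ is adjacent to all of $S'$, and one of $a,b$, say $b$, is popular. Now no $v\in S'$ is adjacent to both $a$ and $c$, so $b$ is adjacent to all of $S'$.

If $C$ is a $4$-cycle, then each $v\in S'$ is adjacent to exactly one pair of opposite vertices. One of the two pairs consists of popular vertices, and a vertex $v$ adjacent to the other pair would make $(v,C)$ profitable. This proves the claim. We call such cycles $C$ \emph{regular}.

Let $u$ be the number of cycles that are neither regular nor exceptional. Summing degrees over $S'$ gives
\[26(2k-t)\le26(k-j+29)+52j+52-u.\]
So $k-j=O(t)$ and $u=O(t)$. Let $X$ consist of the two vertices adjacent to all of $S'$ from each regular cycle. Let $I_0$ be the set of other vertices of regular cycles, and put $Y=I_0\cup V(R)$. Then $|X|,|I_0|<2k$ and $|V-X-Y|=O(t)$.

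A regular cycle can be \emph{rerouted} as a $4$-cycle on its two vertices in $X$ and any two vertices of $S'$. Thus $G[Y]$ has no short cycle: we could add it to $\C$ after rerouting the at most four cycles that it meets.

Call $y\in Y$ \emph{good} if it has more than $3k/2$ neighbors in $X$. A \emph{link} is a path in $G[Y]$ on two or three vertices whose ends are good. Suppose there are two disjoint links. The ends of each have more than $k$ common neighbors in $X$. So the links can be closed to short cycles by vertices $x_1,x_2\in X$ from different regular cycles $C_1,C_2$. The other two vertices of $X\cap(C_1\cup C_2)$ form a $4$-cycle with two vertices of $S'$. Reroute the at most six other cycles met by the links. All this needs at most $6+2+12$ vertices of $S'$, and yields $j+1$ disjoint short cycles, a contradiction.

Let $P$ consist of the vertices of one link (if there is one), the low vertices of $Y$, and the vertices of $Y$ with at least $k/10$ neighbors in $I_0$. By \eqref{c4}, $|P|\le3+2+40$. The set $Y-P$ contains no link, so each of its vertices has at most one good neighbor in $Y-P$. Hence a vertex of $Y-P$ that is not good has at least
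\[2k-3k/2-k/10-O(t)>k-j\]
neighbors in $R-P$ that are not good. By \eqref{deg}, no such vertex exists. So $Y-P$ is independent, and $|Y-P|\ge n-2k-O(t)$.

\smallskip
{\bf Case 2:} $|R|<30$.
Since $n\ge3(k-1)+30$, the family $\C$ contains a $4$-cycle $Q=q_1q_2q_3q_4$; indices are taken modulo $4$. Let $C\in\C-Q$ satisfy $\|Q,C\|\ge8$. We claim that $\|Q,C\|=8$ and one of the following holds.
\begin{enumerate}[label=(T\arabic*)]
\item $C$ is a $4$-cycle and $G[Q\cup C]=K_{4,4}$.
\item $C$ is a triangle, $q_1,q_3$ are adjacent to one pair of its vertices, and $q_2,q_4$ are adjacent to a different pair.
\item $C=abc$ and, for some $i$, the neighborhoods of $q_i,q_{i+1},q_{i+2},q_{i+3}$ in $C$ are $\{a,b,c\}$, $\{b,c\}$, $\{a\}$, $\{b,c\}$.
\end{enumerate}
We call such cycles \emph{tight} for $Q$.

First let $C$ be a triangle. By optimality, $Q\cup C$ does not span two disjoint triangles. So if $q_i$ is adjacent to two vertices of $C$, then the third is not adjacent to both $q_{i+2}$ and $q_{i+1}$, nor to both $q_{i+2}$ and $q_{i+3}$.

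Suppose some vertex of $Q$, say $q_1$, has three neighbors in $C$. Then $q_3$ shares no neighbor in $C$ with $q_2$ or $q_4$. If $q_3$ has no neighbor in $C$, then one of $q_2,q_4$ has three and the other shares one with $q_1$, which is impossible. Thus $\|Q,C\|\le9-\|q_3,C\|\le8$, and (T3) holds.

Otherwise each $q_i$ misses exactly one vertex $m_i\in C$, and either $m_i=m_{i+2}$ or $m_i=m_{i+1}=m_{i+3}$. If $m_1\ne m_3$, then $m_1=m_2=m_3$, which is absurd. So $m_1=m_3$, and similarly $m_2=m_4$. Also $m_1\ne m_2$, since otherwise $q_1q_2$ and $q_3q_4$ extend to disjoint triangles. This is (T2).

Now let $C=u_1u_2u_3u_4$. If $G[Q\cup C]$ has no triangle, then Mantel's theorem gives (T1). So suppose it has one, and let $P=u_2u_3u_4$. By optimality, $Q\cup C$ does not span a triangle and a disjoint short cycle. Hence, if $u_1q_iq_{i+1}$ is a triangle, then each of $q_{i+2},q_{i+3}$ has at most one neighbor on $P$; if both have one, these neighbors are the two different ends of $P$.

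If every vertex has exactly two neighbors on the other cycle, then by symmetry we may take the triangle to be $u_1q_1q_2$. Then $q_3$ has two neighbors on $P$, a contradiction. So by symmetry $u_1$ is adjacent to $q_1,q_2,q_3$, and each of $q_1,q_3,q_4$ has at most one neighbor on $P$. If $u_1q_4$ is an edge, the same holds for $q_2$; so every $q_i$ has exactly one neighbor on $P$, and these alternate between the ends of $P$. If $u_1q_4$ is not an edge, then $q_2$ has at least two neighbors on $P$. No two are consecutive, because $u_1q_3q_4q_1$ is a $4$-cycle. So they are $u_2$ and $u_4$, and each of $q_1,q_3,q_4$ has exactly one neighbor on $P$. In both cases we may assume that $u_4$ is adjacent to $q_1,q_3$ and $u_2$ is adjacent to $q_2$. The cycles $u_1u_2q_2$ and $u_4q_1q_4q_3$ contradict optimality. This proves the claim.

If $u$ cycles of $\C-Q$ are not tight, then
\[8k-4t\le\textstyle\sum_is(q_i)\le8+2|R|+8(j-1)-u,\]
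so $u=O(t)$. This applies to any $4$-cycle in any optimal family that covers the same vertices as $\C$.

If some triangle has type (T3), label $Q$ so that one such triangle $T=abc$ has $i=1$. Replacing $Q,T$ by $Q'=q_1aq_3q_4$ and $q_2bc$ gives another optimal family. Let $T'=a'b'c'$ have type (T3) with $i=2$. If $T'$ were tight for $Q'$, then $a$ would be adjacent to all of $T'$. The triangles $q_1ab'$, $q_2a'c'$ and $q_4bc$ could then replace $Q,T,T'$, contrary to optimality. So only $O(t)$ triangles have type (T3) with $i=2$. By symmetry the same holds for $i=4$.

Consequently, all but $O(t)$ cycles $C\in\C$ have two vertices adjacent to both $q_2$ and $q_4$, opposite if $|C|=4$, while the other vertices of $C$ are adjacent to $q_1$. Let $I$ be the set of these other vertices. Then $|V-I|\le2k+O(t)$. If $a,a'\in I$ were adjacent, they would lie on different cycles $C,C'$. Replacing $Q,C,C'$ by $q_1aa'$, $C-a+q_2$ and $C'-a'+q_4$ would increase the number of triangles. So $I$ is independent.
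\end{proof}

\subsection{Simple graphs of any order}
Lemma~\ref{spare} needs only a constant number of spare vertices, regardless of $t$. This lets us remove them with absorbers of constant size.

\begin{lemma}\label{simple}
There is a constant $c_2$ such that every simple $G\in\D_{k,t}$ with $k\ge c_2t$, $n\ge3k$ and $\alpha(G)<\beta-c_2t$ has $k$ disjoint cycles.
\end{lemma}

\begin{proof}
By Lemma~\ref{spare} we may assume $n\le3k+26$. Delete $n-3k$ vertices and replace $t$ by $27t$. It now suffices to find a triangle factor when $n=3k$ and $\alpha(G)<k-c't$, where $c'$ is a sufficiently large constant. In particular $k>c't$. The following hold for every set $W$ of at most $10^5$ vertices.
\begin{enumerate}[label=(P\arabic*)]
\item $G-W$ has disjoint triangles covering all but at most $120$ of its vertices.
\item For any such family of triangles, each high vertex is adjacent to both ends of at least $3k/4$ edges of the triangles.
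\item If $s(x)+s(y)\ge4k-2t$, then $(N(x)\cap N(y))-W$ contains an edge. Also $N(x)-W$ contains an edge for every $x$.
\end{enumerate}
For (P1), put $k'=\lfloor(3k-|W|-27)/3\rfloor$. Lemma~\ref{spare}, applied to $G-W\in\D_{k',t+10^5}$, gives $k'$ disjoint cycles. Since $|G-W|\le3k'+29$, the triangles among them miss at most $4\cdot29$ vertices. For (P2), a vertex $v$ is adjacent to both ends of at least $2\|v,T\|-3$ edges of a triangle $T$. These numbers sum to at least $2(2k-t-10^5-120)-3k$. For (P3), the degree condition shows that both sets have at least $k-2t-10^5>\alpha(G)$ vertices.

A \emph{chain} is a sequence $e_0,w_1,e_1,\dots,w_m,e_m$ of disjoint edges and vertices in which $w_h$ is adjacent to all ends of $e_{h-1}$ and $e_h$. It has $3m+2$ vertices. It \emph{absorbs} a vertex $v$ outside it if $v$ is adjacent to both ends of some $e_i$. The chain together with $v$ then has a triangle factor: use $v+e_i$, $w_h+e_{h-1}$ for $h\le i$, and $w_h+e_h$ for $h>i$.

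If $|L|\le11000$, first cover $L$ by at most $|L|$ disjoint triangles, using (P3). We now construct $120$ disjoint chains outside these triangles, each with at most $86$ vertices. Each chain will absorb all but fewer than $k/2$ of the high vertices outside it. If $|L|>11000$, it will also absorb every low vertex outside it. Fewer than $10^5$ vertices are used in total.

To build one chain, select disjoint unused edges $f_1,f_2,\dots$ as follows. If $|L|>11000$, take $f_1$ inside $L$. Let $U$ be the set of high vertices not adjacent to both ends of any selected edge. While $|U|\ge k/2$, (P1), (P2) and averaging over at most $3k$ edges give an unused edge with at least $|U|/4$ common neighbors in $U$; select it. As $3(3/4)^7<1/2$, at most eight edges are selected altogether. Each has more than $100$ unused common neighbors.

To join $f_i$ to $f_{i+1}$, choose distinct unused common neighbors $w$ of $f_i$ and $w'$ of $f_{i+1}$. For any vertex $y$ there are at least $k$ other high vertices $x$ with $s(y)+s(x)\ge4k-2t$. Indeed, a low vertex has more than $k$ nonneighbors, all high, and so in any case $G$ has more than $k$ high vertices. Choose such unused vertices $x$ for $w$ and $x'$ for $w'$. By (P3) there are unused edges $e,e',e''$ for which
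\[f_i,\ w,\ e,\ x,\ e',\ x',\ e'',\ w',\ f_{i+1}\]
is a chain. The whole chain has at most $16+7\cdot10=86$ vertices.

Let $W$ be the set of all vertices used; $|W|$ is divisible by $3$. By (P1), after discarding triangles if necessary, $G-W$ has disjoint triangles that miss exactly $120$ vertices $v_1,\dots,v_{120}$. If $v_i$ is low, the $i$th chain absorbs it. If $v_i$ is high, then by (P2) it can replace any of at least $3k/4$ vertices in their triangles. The $i$th chain fails to absorb fewer than $k/2$ of these vertices. So we can exchange $v_i$ with one that it absorbs, using a different triangle for each $i$. This gives a triangle factor.
\end{proof}

\subsection{The case where $t$ is comparable to $k$}

\begin{lemma}\label{cover}
For $k\ge3$, every simple $G\in\D_{k,k-2}$ without $k$ disjoint cycles has a vertex cover of size $O(k)$.
\end{lemma}

\begin{proof}
Here high vertices have degree at least $k+2$, and $|L|<3k$. We use the following fact.

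\smallskip
$(*)$ \emph{Suppose $G-X$ has more than $|X|$ disjoint nontrivial paths, each of whose ends has at least $i$ neighbors in $X$. Then $X$ and these paths span $i$ disjoint cycles.}
\smallskip

To prove it, contract each path to a node, and keep only the edges from its two ends to $X$. We get a bipartite multigraph with multiplicities at most $2$, in which every path node has degree at least $2i$. If $i\ge1$, it has more edges than vertices, so it has a cycle. Deleting a shortest cycle removes equally many vertices from the two sides. It lowers the degree of each remaining path node by at most $2$: this is clear for lengths $2$ and $4$, and an outside vertex has at most one neighbor on a longer shortest cycle. Induction gives $i$ disjoint cycles, and they lift to $G$.

\smallskip
{\bf Step 1:} \emph{$G$ has a feedback set of size $O(k)$.}
By Theorem~\ref{ep} we may assume that $k$ is large. Let $X$ consist of $L$ and the vertices of a maximal family of disjoint short cycles. Then $|X|<7k$, and $R=G-X$ has no short cycle. Put $d=\lceil k^{2/3}\rceil$.

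No subgraph $R'$ of $R$ has minimum degree at least $d$. Otherwise $|R'|>d^2$, while $R'$ has a feedback set $Y$ of size $O(k\log k)$. The forest $R'-Y$ then has at least $d$ vertices of degree at most $2$. So \eqref{c4} gives $|Y|\ge(d-2)^2/2$, a contradiction.

Consider the paths in $R$ on two or three vertices whose ends have degree at most $3d$ in $R$. If $7k$ of them are disjoint, then $(*)$ gives $k-3d$ disjoint cycles on at most $28k$ vertices. The rest of $G$ has no $3d$ disjoint cycles, so it has a feedback set of size at most $k$, and we are done.

Otherwise a set $P\subseteq V(R)$ of at most $21k$ vertices meets all these paths. By \eqref{c4}, the set $P'$ of vertices of $R$ with at least $d$ neighbors in $P$ has size less than $d$. Let $A$ be the set of vertices of $R-P-P'$ with degree greater than $3d$ in $R$. Each vertex of $A$ has at most one neighbor in $R-P-P'-A$, and hence more than $d$ neighbors in $A$. So $A$ is empty, and $X\cup P\cup P'$ is a vertex cover of size at most $29k$.

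\smallskip
{\bf Step 2.}
Now let $X$ be a feedback set of size $O(k)$ that contains $L$, and let $R=G-X$. Call a vertex of $R$ \emph{thin} if it has degree at most $2$ in $R$; it then has at least $k$ neighbors in $X$. By $(*)$, at most $|X|$ disjoint nontrivial paths of $R$ have two thin ends. For subtrees of a forest, the packing and covering numbers are equal. So some set $W$ with $|W|\le|X|$ meets all such paths.

Each component $K$ of $R-W$ has at most one thin vertex. If $K$ has $y_K\ge1$ other vertices, then
\[\|K,W\|=2+\sum_{v\in K}(d_R(v)-2)\ge y_K+1.\]
Contracting these components leaves a forest, so $\sum y_K\le|W|$. Thus $X$, $W$ and the vertices of $R-W$ that are not thin form a vertex cover of size at most $3|X|$.
\end{proof}

\subsection{Multigraphs}
The next lemma changes a strong matching so as to destroy all large independent sets outside it. For a vertex set $H$ we write $\alpha(H)=\alpha(G[H])$.

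\begin{lemma}\label{swap}
Let $G\in\D_{k,t}$ be loopless, $\lambda\ge t$ and $\beta>100\lambda$. Let $M$ be a strong matching, let $H\subseteq V-V(M)$ with $|H|\le4\beta$, and put $U=H\cup V(M)$. Suppose that $H$ contains no $25\lambda$-barrier, and that at most $\lambda$ disjoint strong edges join $H$ to $V-U$. Then $G[U]$ has a strong matching $M'$ such that $H'=U-V(M')$ satisfies
\[0\le|M'|-|M|\le12\lambda,\qquad \alpha(H')<\beta-\lambda.\]
Moreover, either $M'=M$ or $\alpha(H')\ge\beta-50\lambda$.
\end{lemma}

\begin{proof}
Take a maximal family $J_1,\dots,J_r$ of disjoint independent subsets of $H-L$, each of size at least $\beta-20\lambda$. Then $r\le4$. No $J_i$ is a $25\lambda$-barrier, so more than $24\lambda$ disjoint strong edges of $G[U]$ meet $J_i$. Choose greedily $3\lambda$ of these edges for each $i$, so that together they form a matching $M_0$.

Let $M'$ consist of $M_0$ and the edges of $M$ disjoint from $V(M_0)$. Each edge of $M_0$ has an end in $H$, so it meets at most one edge of $M$. Hence $0\le|M'|-|M|\le12\lambda$ and $|H'-H|\le12\lambda$. If $r=0$ then $M'=M$, and otherwise $|J_1\cap H'|\ge\beta-44\lambda$.

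Suppose $J\subseteq H'$ is independent and $|J|\ge\beta-\lambda$. Then $J$ has at least $\beta-13\lambda-1$ vertices in $H-L$. By maximality, some $v\in J$ lies in some $J_i$. As $|J_i-J|\ge3\lambda$, we get $|\NN(v)|\ge|J\cup J_i|\ge\beta+2\lambda$, contrary to \eqref{non}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
Suppose $G$ has no $k$ disjoint cycles, and put $\lambda=c_2t$. If $k\le13\lambda$, apply Lemma~\ref{cover} to $\widetilde G$. It gives an independent set of size $n-O(t)$, with at most one low vertex. Since $\alpha'<k$, its high vertices form an $O(t)$-barrier. If $\beta\le100\lambda$, the empty set is a $100\lambda$-barrier.

So let $k>13\lambda$ and $\beta>100\lambda$, and suppose there is no $25\lambda$-barrier. Take a strong matching $M$ of size $\max\{0,3k-n\}$, and put $H=V-V(M)$. Then $k-|M|=\min\{k,\beta\}$ and $|H|\le3\beta$. Obtain $M'$ and $H'$ from Lemma~\ref{swap}, and put $k'=k-|M'|$. We have
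\[\lambda\le k'\le\beta,\qquad|H'|=\beta+2k'\ge3k',\qquad\widetilde G[H']\in\D_{k',t}.\]
By Lemma~\ref{simple}, $\widetilde G[H']$ has $k'$ disjoint cycles. Together with $M'$ they give $k$ disjoint cycles, a contradiction.
\end{proof}

It remains to turn a scheme into cycles.

\begin{lemma}\label{hall}
Let $I$ be a $\lambda$-barrier with $\lambda\ge t$ and $|I|\ge16\lambda$, and let $I'\subseteq I$ with $|I'|\ge3|I|/4$. Let $P_1,\dots,P_m$ be disjoint subsets of $X(I)$ of size at most $2$, and let $\gamma_1,\dots,\gamma_m\in\{0,1,2\}$ have sum at most $|I'|$. Then there are disjoint sets $Q_i\subseteq I'$ with $|Q_i|=\gamma_i$ such that each vertex of $Q_i$ is adjacent to all of $P_i$.
\end{lemma}

\begin{proof}
Create $\gamma_i$ slots for each $i$. A vertex of $I'$ \emph{fits} such a slot if it is adjacent to all of $P_i$. At least $|I|/4\ge4\lambda$ vertices fit each slot. By \eqref{miss}, each vertex fits all but at most $4\lambda$ slots. So Hall's condition holds for sets of at most $4\lambda$ slots, and also for larger sets, whose neighborhood is all of $I'$.
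\end{proof}

To finish the proof of Theorem~\ref{main}, suppose that $G$ has no $k$ disjoint cycles and (a) fails. If $\beta\le250c_0t$, take $I=\emptyset$ and $\lambda=250c_0t$. A scheme for $I$ would consist of cycles and strong edges, so there is none. Otherwise let $\lambda=c_0t$, and let $I$ be a $\lambda$-barrier from Theorem~\ref{barrier}. Then $|I|>200\lambda$. If $I$ had a $\lambda$-scheme, Lemma~\ref{hall} with $I'=I-S$ would complete all its pairs to disjoint cycles. In both cases (b) holds. \qed

\section{Proof of Theorem~\ref{alg}}

Condition (a) is a matching problem. By \eqref{miss}, a nonempty $\lambda$-barrier is obtained from some $\NN(v)$ by deleting at most $2\lambda$ vertices. So there are $n^{O(t)}$ candidates for the barrier in (b), and $n^{O(t)}$ choices for the cycles of a scheme. The cheapest choice of pairs is a minimum cost matching of prescribed size. This gives the deterministic algorithm.

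For the randomized algorithm we may assume that $k-\beta\le\alpha'<k$, since otherwise the answer is immediate. Fix a large constant $\kappa$, and then a constant $c_3$ that is large in terms of $\kappa$.

\subsection{The case $\beta\le c_3t$}
If $k\le100c_3t$, then $n=O(t)$ and dynamic programming over vertex subsets suffices. So let $k>100c_3t$. Put $\rho=n-2\alpha'\le3\beta$.

We claim that $G$ has $k$ disjoint cycles if and only if, for some $0\le j\le\beta$ and some maximum strong matching $M$, the graph $(\widetilde G-V(M))\vee K_{2j}$ has $k-\alpha'+j$ disjoint cycles.

Given $k$ disjoint cycles, the strong edges among them form a matching $M_0$ with $|M_0|\ge k-\beta$. Augmenting paths give a maximum strong matching $M$ with $V(M_0)\subseteq V(M)$, and we take $j=\alpha'-|M_0|$.

Conversely, split the vertices of $K_{2j}$ into pairs, and replace the pairs one at a time by the ends of unused edges of $M$. The two new vertices must be adjacent to at most four vertices already placed. By \eqref{non}, this excludes at most $8(\beta+t)$ edges of $M$. Since $|M|>8(\beta+t)+j$, the process succeeds. The other $\alpha'-j$ edges of $M$ supply the remaining cycles. This proves the claim.

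Up to isomorphism there are $2^{O(t)}$ graphs $\Theta$ of maximum degree at most $2$ on $\{1,\dots,\rho\}$. For each $\Theta$ and $j$, we test in time $2^{O(t)}$ whether $\Theta\vee K_{2j}$ has enough disjoint cycles. It remains to detect a copy of a given $\Theta$ in $\widetilde G$ on a set $Y$ such that $F-Y$ has a perfect matching. We do this with exterior algebra, as in~\cite{BDH,EKW}.

Evaluate the Tutte matrix of $F$ at random over a field with more than $10n$ elements. Call the result $A$, and stop if its rank is less than $2\alpha'$. Let $\xi_v$, for $v\in V$, be the rows of an $n\times\rho$ matrix whose columns span $\ker A$. For $|Y|=\rho$, the vectors $\xi_v$ with $v\in Y$ are independent exactly when the columns of $A$ outside $Y$ are independent. By skew-symmetry, this means that the principal submatrix on $V-Y$ is nonsingular. That happens only if $F-Y$ has a perfect matching, and for any one such $Y$ it happens with probability at least $9/10$.

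Now consider the sum, over all homomorphisms $\phi\colon\Theta\to\widetilde G$, of
\[\Bigl(\prod_iy_{i,\phi(i)}\Bigr)\,\xi_{\phi(1)}\wedge\dots\wedge\xi_{\phi(\rho)}.\]
It is a nonzero polynomial in the variables $y_{i,v}$ exactly when some copy of $\Theta$ has independent vectors. Number the vertices of $\Theta$ consecutively along its components. The sum is then a product of sums over walks, so it can be evaluated with $n^{O(1)}$ operations in an algebra of dimension $2^\rho$. A random evaluation completes the test.

\subsection{The case $\beta>c_3t$}
Given a set $Z$ and $t\le\lambda<\beta$, we can in polynomial time either find a $3\lambda$-barrier in $Z$ or conclude that $Z$ contains no $\lambda$-barrier. For each high $v\in Z$, let $Y=(\NN(v)\cap Z)-L$, delete the vertices of a maximal matching of $G[Y]$, and test what remains. If $v$ lies in a $\lambda$-barrier $I\subseteq Z$, then $I\subseteq Y$ and $|Y-I|\le2\lambda$. So at most $2\lambda$ vertices of $I$ are deleted, and what remains is a $3\lambda$-barrier.

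If $G$ has no $c_0t$-barrier, we answer yes by Theorem~\ref{barrier}. Otherwise we obtain a $\lambda$-barrier $I_1$ with $\lambda=3c_0t$. Search outside the barriers found so far, with parameter $25\kappa\lambda$. Whenever a new barrier is found, keep it and multiply $\lambda$ by $75\kappa$. By the choice of $c_3$, we have $\beta\ge\kappa^2\lambda$ during the first four rounds. Four disjoint $\lambda$-barriers would give
\[\alpha'\le4\lambda+\bigl(n-4(\beta-\lambda)\bigr)/2<k-\beta,\]
which is false. So we end with $\lambda=O(t)$ and disjoint $\lambda$-barriers $I_1,\dots,I_r$, where $1\le r\le3$, such that no $25\kappa\lambda$-barrier avoids them all. From now on, constants in $O(\lambda)$ do not depend on $\kappa$.

Let $Z=\bigcap_iX(I_i)$ and $B=V-Z-\bigcup_iI_i$. By \eqref{miss}, $|B|\le24\lambda$ and $I_h\subseteq X(I_i)$ for $h\ne i$. A \emph{core} is a subset of $Z$ of one of the following kinds, with the stated cost.
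\begin{center}
\begin{tabular}{c|ccc}
 & cost $0$ & cost $1$ & cost $2$\\ \hline
$r=1$ & strong edge & adjacent pair & any pair\\
$r=2$ & strong edge & single vertex & empty set\\
$r=3$ & strong edge & empty set & ---
\end{tabular}
\end{center}
A core of cost $\gamma$ becomes a cycle when $\gamma$ suitable vertices from each $I_i$ are added. A \emph{plan} consists of $k$ pairwise disjoint items. Each is a core (empty cores may be repeated), a cycle with at most two vertices in $Z$, or an arbitrary triple of vertices of $Z$. With $S$ the set covered by the cycles, we require that
\begin{enumerate}[label=(\roman*)]
\item the cycles and triples cover at most $150\lambda$ vertices;
\item the total cost of the cores is at most $a:=\min_i|I_i-S|$;
\item the number of low vertices in the triples is not exactly one.
\end{enumerate}

\begin{lemma}\label{plan}
$G$ has $k$ disjoint cycles if and only if there is a plan, either for $Z$ or after moving one vertex from $Z$ to $B$.
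\end{lemma}

\begin{proof}
Suppose $G$ has $k$ disjoint cycles. If one of them, $C$, avoids $B$ and has exactly two vertices outside each $I_i$, then $C\cap Z$ is a core of cost $|C|-2=|C\cap I_i|$. By \eqref{few}, the other cycles cover at most $3\cdot14\lambda+4|B|\le150\lambda$ vertices. Replace each of them that has at least three vertices in $Z$ by a triple of these vertices, including as many low ones as possible. If (iii) fails, then the replaced cycles contain just one low vertex $v$ of $Z$. Move $v$ to $B$ and form the triples again; now (iii) holds.

Conversely, take a plan with $p$ triples. Applying Lemma~\ref{hall} to $I_1,\dots,I_r$ in turn completes the cores to disjoint cycles, which settles the case $p=0$. The same applications can complete an edge in $Z$ to a triangle from any one barrier, or a vertex of $Z$ to a triangle from any two barriers. We only need to draw at most $a$ vertices from each barrier.

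Let $p\ge1$. Let $M$ be the set of cores of cost $0$, put $H=Z-S-V(M)$, and let $m$ be the number of triples and cores of positive cost. Then $m=k-|M|-O(\lambda)$, $m\le a+p$ and $a=\beta\pm O(\lambda)$. From $|Z|\le n-r(\beta-\lambda)$ we get
\begin{equation}\label{H}
|H|\le2m-(r-1)\beta+O(\lambda)\le4\beta.
\end{equation}

{\bf Case 1:} $r=3$. By \eqref{H}, $m\ge\beta-O(\lambda)\ge3p$, so there are at least $2p$ empty cores. Replace each triple $\{z_1,z_2,z_3\}$ and two empty cores by three triangles, where the $i$th uses $z_i$ and the two barriers other than $I_i$. The demand on each barrier is unchanged.

\smallskip
For $r\le2$, only $O(\lambda)$ disjoint strong edges join $H$ to $V-(Z-S)$. So Lemma~\ref{swap} applies with $\kappa\lambda$ in place of $\lambda$. It gives $M'$ and $H'$ with $j:=|M'|-|M|\ge0$, $|H'|=|H|-2j$ and
\begin{equation}\label{alphaH}
\alpha(H')<\beta-\kappa\lambda.
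\end{equation}
We need $m':=m-j$ disjoint cycles in $H'\cup\bigcup_i(I_i-S)$, and we may assume $m'>0$.

\smallskip
{\bf Case 2:} $r=2$. Let the plan have $x$ single-vertex cores and $y$ empty cores. Then $m=p+x+y$, $x+2y\le a$ and $|H'|\ge3p+x-2j$. If $y+j\ge p$, use $\max\{0,x+2p-2j\}$ single vertices of $H'$ as cores, and empty cores for the rest. The cost is at most $x+2y$.

Otherwise $y,j=O(\lambda)$, and $x\le|H|$ together with \eqref{H} gives $x\ge\beta-O(\lambda)$. By \eqref{alphaH}, a maximal matching in $H'$ has at least $2p$ edges. Complete $p$ of them from $I_1$ and $p$ from $I_2$. Add $x-p-2j$ single-vertex cores and $y+j$ empty cores. This gives $m'$ cycles and draws $x+2y$ vertices from each barrier.

\smallskip
{\bf Case 3:} $r=1$. The plan gives $|H|\ge2m+p$ and $|H|+a\ge3m$. So $h:=|H'|$ satisfies
\[2m'<h\le2m'+O(\lambda),\qquad h+a\ge3m'+j.\]
If $G[Y]$ has at least $o\ge2$ components, apply \eqref{non} to vertices of the two smallest ones to get
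\begin{equation}\label{comp}
|Y|(1-1/o)\le\beta+t.
\end{equation}
In particular, a set of at least $2a-3$ vertices induces at most two components. We claim the following.

\smallskip
$(**)$ \emph{If $Y\subseteq H'$, $|Y|\ge2\mu$ and $|Y|-\mu\ge a$, then $G[Y]$ has a matching of size $\mu$, unless $|Y|=2\mu$ and $G[Y]$ consists of two odd components.}
\smallskip

If there is no such matching, the Tutte--Berge formula gives $W\subseteq Y$ for which $G[Y-W]$ has $o\ge|W|+|Y|-2\mu+2$ odd components. Then $|Y-W|\ge2a-o$, and $o<\beta-\kappa\lambda$ by \eqref{alphaH}. The function $(2a-o)(1-1/o)$ is concave in $o$, and exceeds $\beta+t$ both at $o=3$ and at $o=\beta-\kappa\lambda$. So \eqref{comp} forces $o=2$. Hence $W=\emptyset$ and $|Y|=2\mu\ge2a$, which proves $(**)$.

If $a\ge m'$, then $(**)$ gives a matching of size $\max\{0,2m'-a\}$ in $H'$. Extend it arbitrarily to $m'$ disjoint pairs. Their cost is at most $a$, so we are done.

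Now let $p'=m'-a\ge1$. Then $p'=O(\lambda)$ and $h\ge2a+3p'$. It suffices to find $p'$ disjoint triangles in $H'$ and a matching of size $a$ disjoint from them. If $Y\subseteq H'$ and $|Y|\ge2a$, then each high vertex of $Y$ has more than $\alpha(H')$ neighbors in $Y$, so it lies in a triangle of $G[Y]$. Since $L$ is a clique, every component of $G[Y]$ with at least three vertices contains a triangle. We can therefore choose $p'$ triangles greedily, and $(**)$ finishes the proof if $h>2a+3p'$.

Assume $h=2a+3p'$, so that $j=0$ and $|H|+a=3m$. Suppose $v$ is isolated in $G[H']$. Then $|\NN(v)|\ge2a$, so $v$ is low. If $M'=M$, the equality $|H|+a=3m$ forces $H$ to be covered by triples and cores of cost $1$. So $v$ is in a triple, and (iii) gives it a low neighbor in $H$, a contradiction. If $M'\ne M$, then by Lemma~\ref{swap} some vertex $u\ne v$ of $H'$ has $|\NN(u)|\ge\beta-50\kappa\lambda$. The pair $u,v$ violates \eqref{non}. Thus $G[H']$ has no isolated vertex.

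Let $v$ have the fewest neighbors in $H'$, and let $v'\in H'$ be one of them. Choose the $p'$ triangles to avoid $v$ and $v'$, and let $Y$ be the set of the $2a$ remaining vertices. By $(**)$ we may assume that $G[Y]$ has two odd components $C_1,C_2$. Neither is a single vertex $w$. Otherwise $w\ne v$, and both $w$ and $v$ have at most $3p'$ neighbors in $H'$; so both are low, and hence adjacent. Thus $C_1$ and $C_2$ both contain triangles.

Let $T$ be one of the chosen triangles. Since $G[Y\cup T]$ has at most two components, we may assume that $T$ has a neighbor in $C_1$. Replace $T$ by a triangle $T'\subseteq C_2$. Since $G[Y-T']$ has at most two components, $C_2-T'$ is connected or empty. Both $C_1\cup T$ and $C_2-T'$ have even order. So the new remainder has no odd component, and $(**)$ gives the required matching.
\end{proof}

It remains to search for a plan, for each of the at most $n+1$ choices of $Z$. We use color-coding~\cite{AYZ}. Put $q=150\lambda$, and color $V-Z$ at random with $0,\dots,q-1$. With probability at least $e^{-q}$, the vertices of $S-Z$ in a fixed plan get distinct colors.

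Build a multigraph $\Gamma$ on $Z$ and $|Z|+2k$ dummy vertices. Its edges represent the following objects: cores; cycles with at most two vertices in $Z$, whose other vertices have distinct colors; single vertices of $Z$ to be used in triples; unused vertices of $Z$; and the empty object. An object is represented by edges joining its vertices in $Z$, with missing ends supplied by dummy vertices in all possible ways.

Give each edge a vector recording its contributions to the following totals:
\begin{itemize}
\item the number of cycles and cores, and the cost;
\item the number of vertices in triples, and the number of these that are low;
\item the numbers $|S|$, $|S-Z|$ and $|S\cap I_i|$ for each $i$;
\item the sum of $2^{\mathrm{color}(v)}$ over $v\in S-Z$.
\end{itemize}
Keep only one of any parallel edges with equal vectors. The usual dynamic program over sets of colors finds all edges in time $2^{O(q)}n^{O(1)}$.

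Consider a perfect matching of $\Gamma$. Its cycles use distinct colors exactly when the last total has as many ones in binary as the recorded total for $|S-Z|$. In that case all the objects are disjoint. So the total vector determines whether the matching describes a plan with distinct colors, and every such plan comes from a perfect matching.

The vectors have a bounded number of coordinates, and each total is at most $2^{O(q)}n^{O(1)}$. We may therefore encode them as integer weights of this size, and test each admissible total by Theorem~\ref{mvv}. Repeating the coloring $O(e^q)$ times and applying Lemma~\ref{plan} completes the proof. \qed

\end{document}
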